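\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cC}{\mathcal{C}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{bem}[thm]{Remark}

\begin{document}
\begin{center}
{\LARGE On the horizon conditions that imply\\[4pt] the Penrose inequality\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We classify the pointwise, scale invariant conditions on the second fundamental forms at the boundary of an asymptotically flat initial data set which imply the spacetime Penrose inequality. Unless such a condition forces $H+\cos\vartheta\,\tr_\Sigma K+\sin\vartheta\,|K(\nu,\cdot)^\top|\le0$ for one fixed angle $\vartheta$, it is satisfied by data with dominant energy condition and negative ADM energy. If it does, we reduce the sharp Penrose inequality to the recently announced case of a trapped boundary. We also give the classification for maximal data. The horizons detected by inverse spacetime mean curvature flow fail both criteria, and they occur with unit size in complete maximal vacuum data of arbitrarily small mass.
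\end{abstract}

\section{Introduction}

Let $(M^{n+1},g,K)$, $n\ge2$, be an asymptotically flat initial data set which satisfies the dominant energy condition and has a compact inner boundary $\Sigma$. Let $\nu$ be the unit normal of $\Sigma$ pointing into $M$, let $h$ and $H$ be its second fundamental form and mean curvature, and put $P=\tr_\Sigma K$ and $\alpha=K(\nu,\cdot)|_{T\Sigma}$. If $\Sigma$ indicates a black hole, then the ADM energy-momentum $(E,p)$ and the least area $A$ needed to enclose $\Sigma$ should obey the \emph{Penrose inequality}
\begin{equation}\label{penrose}
E\ \ge\ \sqrt{|p|^2+\tfrac14\,(A/\omega_n)^{2(n-1)/n}},\qquad \omega_n=|\mathbb S^n|.
\end{equation}
Several meanings have been proposed for the words ``indicates a black hole''. To treat them together we call
\begin{equation}\label{condition}
\Phi(h,K)=H+F(\mathring h,K)\le0\qquad\text{on }\Sigma
\end{equation}
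a \emph{horizon condition}. Here $\mathring h$ is the trace-free part of $h$, and $F$ is any continuous function which is positively homogeneous of degree one and invariant under orthogonal transformations of $T\Sigma$. No convexity or ellipticity is assumed. Examples are $H\le0$, the trapping conditions $H\pm P\le0$, and the generalized trapping condition $H\le|P|$.

In this paper we determine which horizon conditions imply \eqref{penrose}. The answer is given by the \emph{tilted expansions}
\begin{equation}\label{tilted}
\Theta_\vartheta=H+\cos\vartheta\,P+\sin\vartheta\,|\alpha|,\qquad 0\le\vartheta\le\pi .
\end{equation}
If $\Phi\ge\Theta_\vartheta$ for some $\vartheta$, then \eqref{condition} implies \eqref{penrose}. In every other case \eqref{condition} does not even imply $E\ge0$ (Theorem \ref{thm_main}). Thus no horizon condition yields positivity of energy, or a Penrose inequality with a worse constant, without yielding the sharp inequality. For maximal data, $\tr_gK=0$, the same alternative holds for the energy form of \eqref{penrose}, with the functions $H+cP$, $|c|\le1$, in place of \eqref{tilted} (Theorem \ref{thm_maximal}).

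For $K=0$ and $n=2$ the Penrose inequality is due to Huisken--Ilmanen \cite{HI} and Bray \cite{Bray}. A proof of \eqref{penrose} under the condition $H+P\le0$ has recently been announced by OpenAI \cite{OAI}; see also \cite{BDKS}. Bray--Khuri \cite{BK} introduced generalized apparent horizons, $H=|P|$, in order to treat future and past horizons at once, and Eichmair \cite{Eich} constructed outermost ones. Carrasco--Mars \cite{CM} showed that the sharp constant fails for them in certain slices of the Kruskal spacetime, while Dong \cite{Dong} obtained it for each component when $K$ is proportional to $g$. Geometric flows come with horizon conditions of their own. The inverse null mean curvature flow of Moore \cite{Moore} jumps to surfaces with $H+P=0$, and the inverse spacetime mean curvature flow of Huisken--Wolff \cite{HW}, which has speed $(H^2-P^2)^{-1/2}$ and was constructed on maximal data, jumps to surfaces with $H=|P|$. Our starting point was the question whether the horizons found by the latter flow bound the mass from below. They do not, with any constant, even in complete maximal vacuum data (Proposition \ref{prop_vacuum}). For the wider range of possible conditions see Senovilla \cite{Sen} and the concluding remarks of Andersson \cite{And}.

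The expansions \eqref{tilted} are not new. They arise as boundary terms in spinorial positive mass theorems, in the work of Almaraz--de Lima--Mari \cite{ALM} for special angles and of Chai \cite{Chai} for all angles, both for non-compact boundaries. Fang \cite{Fang} treats a related condition on compact boundaries and shows that it is optimal for a fixed spinor projector. To our knowledge it was not known that these conditions are the only possible ones, independently of the method of proof, nor that they imply \eqref{penrose}.

The necessity of our criteria is proved from scratch in all dimensions. Their sufficiency is proved by reduction to the condition $H+P\le0$, so the sharp inequality depends on the preprint \cite{OAI}. The classification of the conditions which imply $E\ge0$ needs, for $n\le6$, only the published theorem of Lee--Lesourd--Unger \cite{LLU}. The special case $\Phi=H-|P|$ of our construction contradicts the statement of \cite{Khuri} that slices of Minkowski space contain no generalized trapped surfaces. We therefore check this case by a separate direct computation in Remark \ref{bem_check}.

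In Section \ref{sec_layer} we describe which changes of the boundary values $(h,K)$ can be made in a thin layer without violating the dominant energy condition. The method is related to the smoothing of corners by Miao \cite{Miao}, the boundary deformations of B\"ar--Hanke \cite{BH} and the creased data of Kazaras--Khuri--Lin \cite{KKL}. In Section \ref{sec_doubling} we use it to glue two copies of $M$ at a hyperbolic angle, a spacetime version of the Riemannian doubling argument in \cite{ABL}. Section \ref{sec_curves} contains the main idea. We read $\Phi<0$ as a control system for the frame of a spacelike curve in $\R^{2,1}$. The inequality $\Phi\ge\Theta_\vartheta$ then says that the induced motion on the circle of null directions can pass a certain angle in one direction only. If there is no such angle, we steer the frame around a corner and, in the spirit of convex integration \cite{Gromov}, choose the speed so that the curve closes up acausally. Sections \ref{sec_main} and \ref{sec_maximal} contain the two classification theorems.

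\section{Preliminaries}\label{sec_prelim}

We use the conventions $h(X,Y)=g(\nabla_X\nu,Y)$ and, for a slice with future unit normal $N$ in a spacetime, $K(X,Y)=\langle\overline\nabla_XN,Y\rangle$. The null expansions are $\theta_\pm=H\pm P$, and the energy and momentum densities are normalized by
\[
2\mu=\operatorname R_g+(\tr_gK)^2-|K|^2,\qquad J=\dive_gK-d\tr_gK .
\]

\begin{defi}
An \emph{exterior} is a connected orientable initial data set $(M^{n+1},g,K)$, smooth up to its non-empty compact boundary $\Sigma$, with the following properties. The complement of a compact set is diffeomorphic to the complement of a ball in $\R^{n+1}$, and there, with $r=|x|$,
\[
g-\delta=O_6(r^{-q}),\qquad K=O_5(r^{-1-q}),\qquad \tfrac{n-1}2<q<n-1 .
\]
Moreover $\mu$ and $J$ are integrable and satisfy the \emph{dominant energy condition} $\mu\ge|J|$. The exterior is \emph{maximal} if $\tr_gK=0$.
\end{defi}

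The \emph{enclosing area} $A$ is the infimum of the areas of the closed hypersurfaces which separate $\Sigma$ from infinity. By the coarea formula,
\begin{equation}\label{area}
A=\inf\Big\{\int_M|\nabla\zeta|\ :\ \zeta\text{ Lipschitz with compact support},\ \zeta=1\text{ on }\Sigma\Big\},
\end{equation}
and $A>0$ by the Sobolev and trace inequalities. We will use the following two results.

\begin{thm}\label{thm_input}
Let $(M,g,K)$ be an exterior with $H+P\le0$ on $\Sigma$.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 1.3]{LLU})} If $n\le6$, then $E\ge|p|$.
\item[(b)] \textup{(\cite[Section 1.1]{OAI}, preprint)} For every $n\ge2$ the inequality \eqref{penrose} holds.
\end{enumerate}
\end{thm}

In an orthonormal frame $e_1,\dots,e_n,\nu$, the \emph{boundary data} $Z=(h,K)$ at a point of $\Sigma$ form an element of
\[
\mathcal V=\operatorname{Sym}^2(\R^n)\oplus\operatorname{Sym}^2(\R^n\oplus\R\nu).
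\]
We regard $H$, $P$ and $\alpha$ as linear functions on $\mathcal V$, and we write $H^*,P^*,\alpha^*$ for their values at $Z^*$, and similarly for other decorations. Let $I=(\frac1n\delta,0)\in\mathcal V$, so that $H(I)=1$.

\begin{defi}
A \emph{horizon function} is a continuous, $O(n)$-invariant function $\Phi\colon\mathcal V\to\R$ such that $\Phi(\lambda Z+tI)=\lambda\Phi(Z)+t$ for all $\lambda>0$ and $t\in\R$.
\end{defi}

These are the functions in \eqref{condition}. Adding multiples of $I$ shows that two horizon functions satisfy $\Phi\ge\Phi'$ if and only if $\Phi<0$ implies $\Phi'\le0$.

Let $z$ be the distance to $\Sigma$. In a collar we write $g=dz^2+\gamma_z$, $\gamma=\gamma_0$, and $K=k+2\alpha\,dz+\kappa\,dz^2$ with $k$ tangential. The Gauss and Riccati equations and the definition of $J$ give, on each level set of $z$,
\begin{equation}\label{constraints}
\begin{aligned}
\mu&=-\partial_zH+\kappa P+\tfrac12\big(\operatorname R_{\gamma_z}-H^2-|h|^2+P^2-|k|^2\big)-|\alpha|^2,\\
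J(\partial_z)&=-\partial_zP+\kappa H+\dive_{\gamma_z}\alpha-\langle h,k\rangle,\\
J^\top&=\partial_z\alpha-d\kappa+H\alpha+\dive_{\gamma_z}k-dP,
\end{aligned}
\end{equation}
where $d$ is the tangential differential.

The conformal change $(\tilde g,\tilde K)=(e^{2w}g,e^wK)$ preserves maximality, and
\[
e^{2w}\tilde\mu=\mu-n\Delta w-\tfrac{n(n-1)}2|\nabla w|^2,\qquad e^w\tilde J=J+nK(\nabla w,\cdot).
\]
Therefore
\begin{equation}\label{conformal}
e^{2w}\big(\tilde\mu-|\tilde J|_{\tilde g}\big)\ge\mu-|J|-n\Big(\Delta w+\tfrac{n-1}2|\nabla w|^2+|K||\nabla w|\Big).
\end{equation}
In orthonormal frames the boundary data become $e^{-w}(Z+n\,\partial_\nu w\,I)$.

\section{Deformations in a boundary layer}\label{sec_layer}

Throughout this section $(M,g,K)$ is an exterior. All deformations are supported near $\Sigma$ and hence preserve $(E,p)$. We first show that a bounded violation of the energy condition in a thin layer can be repaired locally.

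\begin{lem}\label{lem_repair}
Let $(g_\eps,K_\eps)$ be smooth data which agree with $(g,K)$ outside $\{z<\eps\}$. Suppose that in this layer $g_\eps=dz^2+\gamma^\eps_z$ and
\[
\mu_\eps-|J_\eps|\ge-C,\qquad |H_\eps|+\eps|K_\eps|\le C,
\]
where $H_\eps$ is the mean curvature of the level sets of $z$ and $C$ is independent of $\eps$. Then for small $\eps$ there is a function $w$, supported in $\{z\le2\eps\}$ and of size $O(\eps)$ in $C^1$, such that $(e^{2w}g_\eps,e^wK_\eps)$ satisfies the dominant energy condition. If $\mu_\eps-|J_\eps|\ge c/\eps$ on $\{z\le c\eps\}$ for a fixed $c>0$, then $w$ can be taken constant near $\Sigma$.
\end{lem}

\begin{proof}
After increasing $C$, the bound on $H_\eps$ and $K_\eps$ holds on $\{z\le2\eps\}$. Let $\eta$ be smooth and non-increasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Put $\Lambda=2C+1$ and define $\phi$ by $\phi'(s)=e^{\Lambda(1-s)}\eta(s)$ and $\phi(2)=0$. Then $\phi''\le-\Lambda\phi'$, and $\phi'\ge1$ on $[0,1]$. For $w=\eps^2\phi(z/\eps)$ we have $\Delta w=\phi''+\eps H_\eps\phi'$ and $|\nabla w|=\eps\phi'$. Hence, for small $\eps$,
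\[
\Delta w+\tfrac{n-1}2|\nabla w|^2+|K_\eps||\nabla w|\le\phi''+(C+1)\phi'\le-C\phi',
\]
and the first claim follows from \eqref{conformal}. For the second, multiply $\phi'$ by a cut-off function which vanishes near $0$ and equals $1$ on $[c,\infty)$. This changes the right-hand side of \eqref{conformal} by $O(1)$, and only where $\mu_\eps-|J_\eps|\ge c/\eps$.
\end{proof}

\begin{lem}\label{lem_layer}
Let $Z_s=(h_s,K_s)$, $0\le s\le1$, be a smooth path of fields of boundary data on $(\Sigma,\gamma)$, equal near $s=1$ to the boundary data of $(g,K)$. Let $b_s$ be a smooth path of functions on $\Sigma$ which vanishes near $s=0$ and $s=1$. Suppose that
\begin{equation}\label{path}
-\dot H_s+b_sP_s\ \ge\ \sqrt{(\dot P_s-b_sH_s)^2+|\dot\alpha_s-db_s|^2}.
\end{equation}
\begin{enumerate}
\item[(i)] There are exteriors, equal to $(g,K)$ outside $\{z\le2\eps\}$, whose metrics converge uniformly to $g$ and whose boundary data converge uniformly to $Z_0$ as $\eps\to0$.
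\item[(ii)] If $(g,K)$ is maximal, all $K_s$ are trace-free and $b_s\equiv0$, they can be taken maximal.
\item[(iii)] Suppose that near $s=0$ the inequality \eqref{path} is strict, $h_s$ and $\alpha_s$ are proportional to $s$, and $k_s$ and $\kappa_s$ do not depend on $s$. Then the exteriors in \textup{(i)} can be chosen to extend smoothly, by reflection, to the double of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend tensors along $\Sigma$ to the collar with components independent of $z$, and let $h$ denote the second fundamental form of $\Sigma$. Choose a smooth function $\chi$ with $\chi=0$ near $0$ and $\chi=1$ near $1$. For $s=z/\eps\le1$ put
\begin{align*}
\gamma^\eps_z&=\gamma+2zh-2\eps\int_s^1(h_\sigma-h)\,d\sigma+\chi(s)\,(\gamma_z-\gamma-2zh),\\
K_\eps&=K_s+\eps^{-1}b_s\,dz^2+\chi(s)\,(K-K|_\Sigma).
\end{align*}
These data agree with $(g,K)$ near $z=\eps$. Since $\gamma_z-\gamma-2zh=O(z^2)$,
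\[
\gamma^\eps_z=\gamma+O(\eps),\qquad \partial_z\gamma^\eps_z=2h_s+O(\eps),\qquad \partial_z^2\gamma_z^\eps=2\eps^{-1}\dot h_s+O(1).
\]
The last term in $K_\eps$ is $O(\eps)$, with $z$-derivative $O(1)$. Tangential differentiation preserves all these orders. From \eqref{constraints} we obtain
\begin{gather*}
\mu_\eps=\eps^{-1}(-\dot H_s+b_sP_s)+O(1),\\
J_\eps(\partial_z)=\eps^{-1}(-\dot P_s+b_sH_s)+O(1),\qquad J_\eps^\top=\eps^{-1}(\dot\alpha_s-db_s)+O(1).
\end{gather*}
By \eqref{path}, Lemma \ref{lem_repair} applies and proves (i).

In case (ii) the trace of $K_\eps$ and its tangential derivatives are $O(\eps)$. Subtracting $(\tr_{g_\eps}K_\eps)\,dz^2$ from $K_\eps$ therefore preserves the expansions above, because $\partial_z\kappa$ does not occur in \eqref{constraints}.

In case (iii), near $z=0$ the tensors $\gamma^\eps_z$, $k_\eps$, $\kappa_\eps$ are even polynomials in $z$ and $\alpha_\eps$ is an odd one. So the data extend smoothly by reflection. The second part of Lemma \ref{lem_repair} preserves this property.
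\end{proof}

\begin{kor}\label{kor_adjust}
Let $Z^*$ be a smooth field of boundary data on $\Sigma$, and set
\[
D=H-H^*+|P-P^*|+|\alpha-\alpha^*| .
\]
\begin{enumerate}
\item[(i)] If $D\le0$, the conclusion of Lemma \ref{lem_layer}\,\textup{(i)} holds with $Z_0=Z^*$.
\item[(ii)] If $\Phi(Z^*)+D<0$ for a horizon function $\Phi$, there is an exterior with the same energy whose boundary satisfies $\Phi<0$.
\end{enumerate}
If $(g,K)$ is maximal and $K^*$ is trace-free, the new exteriors can be taken maximal.
\end{kor}

\begin{proof}
For (i) take $b_s=0$ and $Z_s=Z+\lambda(s)(Z^*-Z)$, where $\lambda$ is non-increasing, $\lambda(0)=1$ and $\lambda=0$ near $1$. For (ii) choose a smooth function $t$ with $D<t<-\Phi(Z^*)$. Apply (i) to $Z^*+tI$, at which $\Phi$ is negative, and use the continuity of $\Phi$.
\end{proof}

In particular, all components of $(h,K)$ other than $H$, $P$ and $\alpha$ can be changed freely.

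\section{Doubling along a tilted boundary}\label{sec_doubling}

For a smooth function $\beta$ on $\Sigma$ put
\[
\hat H=H\cosh\beta+P\sinh\beta,\qquad \hat\alpha=\alpha+d\beta .
\]
In a spacetime these are the expansion and the connection form of the unit normal $\cosh\beta\,\nu+\sinh\beta\,N$. If $0<\vartheta<\pi$ and $\beta$ is the constant with $\tanh\beta=\cos\vartheta$, then
\begin{equation}\label{boost}
\hat H+|\hat\alpha|=\cosh\beta\;\Theta_\vartheta .
\end{equation}

\begin{thm}\label{thm_double}
Let $(M,g,K)$ be an exterior with $\hat H+|\hat\alpha|\le0$ on $\Sigma$ for some smooth function $\beta$. Then there are exteriors $M_j$ with $H+P<0$ on $\partial M_j$ such that
\[
E_j\to E,\qquad p_j=p,\qquad \liminf_{j\to\infty}A_j\ge A .
\]
Consequently both conclusions of Theorem \ref{thm_input} hold for $(M,g,K)$.
\end{thm}

\begin{proof}
\emph{Step 1: Making the boundary inequality strict.} We first choose a smooth function $f$ on $M$ such that $f=r$ near infinity, $\partial_\nu f>0$ on $\Sigma$, and $\Delta f>0$ at all critical points. On the compact part of $M$ bounded by a large sphere $\{r=r_0\}$, take the harmonic function with value $0$ on $\Sigma$ and $1$ on the sphere. Add a small positive multiple of the solution of $\Delta f_1=1$ with zero boundary values. By the Hopf lemma the sum $f$ has $\partial_\nu f>0$ on $\Sigma$ and $\partial_rf>0$ on the sphere. Extend it with $\partial_rf>0$ and with $f=r$ for large $r$.

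Since $\Delta r=n/r+O(r^{-1-q})$ and $|\nabla r|^2=1+O(r^{-q})$, the inequality
\[
\Delta f+\psi(f)|\nabla f|^2\ge|K||\nabla f|
\]
holds near infinity if $\psi(t)=-n/t+Ct^{-1-q}$ for large $t$, with $C$ large. It holds near the critical points of $f$ if $\psi(f)\ge0$ there. On the remaining compact set it holds if $\psi(f)$ is large enough. Fix such a smooth $\psi$, let $\Psi'=\psi$, and put $u=\int_f^\infty e^{\Psi(t)}dt$. Then
\[
u>0,\qquad \Delta u+|K||\nabla u|\le0,\qquad \partial_\nu u<0\ \text{ on }\Sigma .
\]
Moreover $u=O_6(r^{1-n})$, and $\Delta u$ and $|K||\nabla u|$ are $O(r^{-n-1-q})$.

Define $w$ by $e^{(n-1)w/2}=1+\delta u$ with $\delta>0$. The bracket in \eqref{conformal} is then a positive multiple of $\Delta u+|K||\nabla u|$, so the conformal data form an exterior. The energy changes by $O(\delta)$, the momentum is unchanged, and $A$ does not decrease. The quantity $\hat H+|\hat\alpha|$ becomes
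\[
e^{-w}\big(\hat H+|\hat\alpha|+n\cosh\beta\,\partial_\nu w\big)<0 .
\]
We may therefore assume that $\hat H+|\hat\alpha|<0$.

\emph{Step 2: Smoothing the double.} Let $\lambda$ be smooth and non-decreasing, with $\lambda(s)=s$ near $0$ and $\lambda=1$ on $[\frac13,1]$. Let $\eta$ be smooth, with $\eta=1$ on $[0,\frac23]$ and $\eta=0$ near $1$. Put $\beta_s=\eta(s)\beta$, $b_s=\dot\beta_s$ and
\begin{align*}
H_s&=\lambda\,(H\cosh\beta_s+P\sinh\beta_s),& \mathring h_s&=\lambda\,\mathring h,\\
P_s&=H\sinh\beta_s+P\cosh\beta_s,& \alpha_s&=\lambda\,(\alpha+d\beta_s).
\end{align*}
Keep $\kappa$ and the trace-free part of $k$ fixed. On $[\frac13,1]$ both sides of \eqref{path} vanish. On $[0,\frac23]$ the inequality reads $-\dot\lambda\hat H\ge\dot\lambda|\hat\alpha|$, which holds and is strict near $s=0$. By Lemma \ref{lem_layer}\,(iii), after a deformation near $\Sigma$ which changes the metric arbitrarily little in $C^0$, the data extend smoothly to the double $\hat M$. The reflection $\iota$ of $\hat M$ preserves them.

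\emph{Step 3: Comparing areas.} Remove $\{r>r_1\}$ from the second copy of $M$. For large $r_1$ this leaves an exterior $M'$ with energy-momentum $(E,p)$, whose boundary has $H+P=-n/r_1+o(1/r_1)<0$. Let $\zeta$ be admissible in \eqref{area} for $M'$, and extend it by $1$ to the removed set. Then $\zeta+1-\zeta\circ\iota$ is admissible for $M$, and
\[
\int_M|\nabla(\zeta+1-\zeta\circ\iota)|\le\int_{\hat M}|\nabla\zeta|=\int_{M'}|\nabla\zeta| .
\]
So the enclosing area of $M'$ is at least that of the deformed $M$, which is arbitrarily close to $A$.
\end{proof}

\section{The frame equation and closed curves in $\R^{2,1}$}\label{sec_curves}

For a horizon function $\Phi$ let
\[
\cC=\{Z\in\mathcal V:\ \Phi(Z)<0,\ \alpha=a\,e^1\text{ for some }a\in\R\}.
\]
Within the subspace $\{\alpha\parallel e^1\}$ this is the region below the graph of a continuous function. It is therefore an open, path-connected cone. It contains $-I$ and is preserved by the map $Z\mapsto\overline Z$ induced by $e_1\mapsto-e_1$, which changes $(H,P,a)$ to $(H,P,-a)$.

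In this section we assume that
\begin{equation}\label{nogate}
\text{there is no }\vartheta\in[0,\pi]\text{ with }\Phi\ge\Theta_\vartheta .
\end{equation}
Then for each $\vartheta$ there is $Z$ with $\Phi(Z)<0<\Theta_\vartheta(Z)$. Rotating $Z$ so that $\alpha=-|\alpha|e^1$ and putting $\varphi=\pi-\vartheta$, we see that
\begin{equation}\label{pass}
\text{for each }\varphi\in[0,\pi]\text{ some }Z\in\cC\text{ has }\ H-P\cos\varphi-a\sin\varphi>0 .
\end{equation}

Consider a curve in a spacelike surface in $\R^{2,1}$, with unit tangent $\tau$ and unit normal $\nu$ in the surface, and let $N$ be the future unit normal of the surface. With $H=h(\tau,\tau)$, $P=K(\tau,\tau)$ and $a=K(\tau,\nu)$ we have
\begin{equation}\label{frame}
\tau'=-H\nu+PN,\qquad \nu'=H\tau+aN,\qquad N'=P\tau+a\nu .
\end{equation}
Conversely, a path in $\cC$ and an initial frame determine a solution of \eqref{frame}. Put
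\[
e=\tau(0),\qquad \xi=\langle e,\tau\rangle,\qquad y_\pm=\langle e,\nu\pm N\rangle,
\]
so that $\xi^2+y_+y_-=1$.

\begin{lem}\label{lem_control}
There is a smooth path $Z\colon[0,1]\to\cC$, equal near both endpoints to a constant negative multiple of $I$, such that
\[
\xi>0\ \text{ on }[0,1],\qquad \xi(1)=1/\sqrt2,\qquad y_\pm(1)>0 .
\]
\end{lem}

\begin{proof}
By \eqref{frame},
\[
\xi'=-\tfrac12(\theta_-y_++\theta_+y_-),\qquad y_\pm'=\theta_\pm\xi\pm ay_\pm .
\]
As long as $\xi>-1$, the function $v=y_-/(1+\xi)$ thus solves $2v'=\theta_--2av+\theta_+v^2$. Equivalently, $\varphi=2\arctan v$ solves
\begin{equation}\label{angle}
\varphi'=H-P\cos\varphi-a\sin\varphi,\qquad\varphi(0)=0 .
\end{equation}
By \eqref{pass} and compactness, we can divide $[0,\pi]$ into finitely many closed intervals, on each of which a single $Z\in\cC$ makes the right-hand side positive. Hence there is a piecewise constant path in $\cC$ for which the solution of \eqref{angle} increases strictly from $0$ to $\pi$ in a finite time $T$. The solution of the linear system \eqref{frame} is bounded on $[0,T]$, whereas $\tan(\varphi/2)$ is not. So there is a first time $T_1<T$ with $\xi(T_1)=\frac12$. At this time $y_->0$ and $y_+y_-=\frac34$, so that also $y_+>0$.

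Since $\cC$ is open and path-connected, we can approximate this path in $L^1([0,T_1])$ by a smooth path in $\cC$ which equals $-I$ near both endpoints. If the approximation is close enough, then $\xi>0$ on $[0,T_1]$, $\xi(T_1)<1/\sqrt2$ and $y_\pm(T_1)>0$. Now continue with $Z=-I$. While $0<\xi<1$, both $y_\pm$ remain positive and $\xi'=\frac12(y_++y_-)\ge\sqrt{1-\xi^2}$. We stop when $\xi=1/\sqrt2$ and rescale the parameter interval to $[0,1]$.
\end{proof}

Because $\cC$ is a cone, we may still traverse this path of frames at any speed.

\begin{prop}\label{prop_curve}
There are a function $f\in C^\infty_c(\R^2)$ with $|\nabla f|<1$, a smooth embedded closed curve $c$ in the graph $\{t=f\}\subset\R^{2,1}$, and a smooth map $Z^*\colon c\to\cC$ with the following property. With respect to arc length and the outward normal $\nu$, the frame of $c$ satisfies \eqref{frame} with the coefficients $(H^*,P^*,a^*)$.
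\end{prop}

\begin{proof}
Take the path and the frame from Lemma \ref{lem_control}. The vectors $e$ and $\tau(1)$ span a spacelike plane, and we choose inertial coordinates $(x_1,x_2,t)$ with
\[
\tau(1)=\partial_1,\qquad e=(\partial_1+\partial_2)/\sqrt2 .
\]
Then $y_\pm(1)>0$ gives $\langle\nu(1),\partial_2\rangle>0$.

For large $L$ choose a smooth function $\rho>0$ on $[0,1]$ which has integral $1$, is constant near both endpoints, and is such that $\rho(s)e^{-Ls}$ varies by at most a factor $2$. For $s_1<s_2$ we have
\begin{equation}\label{weight}
\int_{s_1}^{s_2}(s_2-s)\rho\,ds\le\frac2L\int_{s_1}^{s_2}\rho\,ds .
\end{equation}
Define an arc $c_0$ by $c_0'=\rho\tau$, translated so that $c_0(0)\in e^\perp$ and $c_0(1)\in\{x_1=t=0\}$. By \eqref{weight},
\begin{equation}\label{chord}
c_0(s_2)-c_0(s_1)=\Big(\int_{s_1}^{s_2}\rho\Big)\big(\tau(s_2)+O(1/L)\big).
\end{equation}
In particular, as $L\to\infty$ the arc converges to the segment from $(-1,1,0)$ to $(0,1,0)$.

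The reflections in $e^\perp$ and $\partial_1^\perp$ generate the symmetry group of a square. Near each endpoint $N$ is constant, and $c_0$ is a circular arc which meets the mirror orthogonally. Hence the eight images of $c_0$ form a smooth closed curve $c$, along which $\nu$ and $N$ extend smoothly. With respect to arc length, the frame satisfies \eqref{frame} with the coefficients of $Z/\rho$ on four of the arcs, and of $\overline Z/\rho$ on the four arcs which are traversed backwards. This defines $Z^*$, which is smooth because $\overline I=I$.

We claim that for large $L$ the chord between any two distinct parameter values of $c$ is non-zero and spacelike. For two points on one arc this follows from \eqref{chord}. Two non-adjacent arcs converge to disjoint segments in $\{t=0\}$. For the two arcs meeting at $c_0(1)$, the chord is a positive multiple of $\partial_1+O(1/L)$ by \eqref{chord}. By symmetry it remains to consider the chord $X$ from the mirror image of $c_0(s_1)$ in $e^\perp$ to $c_0(s_2)$, where $0<s_1\le s_2$. Put $r_i=\int_0^{s_i}\rho$, evaluate $\tau$ and $\xi$ at $s_2$, and let $\bar\tau=\tau-2\xi e$. By \eqref{weight},
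\[
X=r_2\tau-r_1\bar\tau+O(r_2/L),
\]
and
\[
\langle r_2\tau-r_1\bar\tau,\,r_2\tau-r_1\bar\tau\rangle=(r_2-r_1)^2+4r_1r_2\xi^2\ge\min(1,\xi^2)\,r_2^2 .
\]
As $\xi$ has a positive lower bound independent of $L$, the claim follows. We fix such an $L$.

The projection of $c$ to $\{t=0\}$ is now an embedded curve. A thin strip along $c$ in the direction of $\nu$ is the graph of a smooth function $f_0$ near this curve. If the strip is thin enough, $f_0$ has Lipschitz constant less than $1$. Otherwise we would obtain in the limit a chord of $c$, or a non-zero vector tangent to the strip along $c$, which is not spacelike. Extend $f_0$ to a compactly supported function on $\R^2$ with Lipschitz constant less than $1$, mollify it, and restore $f_0$ near the curve with a fixed cut-off function. Since the mollifications converge to $f_0$ in $C^1$ on the support of the cut-off function, this gives the required $f$.

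Finally, the projected curve is embedded and symmetric, so it meets the axis $\{x_1=0\}$ in exactly two points. The projection of $c_0(1)$ is the upper one. As $\langle\nu(1),\partial_2\rangle>0$, the normal $\nu$ points outward.
\end{proof}

\section{The classification of horizon conditions}\label{sec_main}

\begin{thm}\label{thm_main}
Let $n\ge2$ and let $\Phi$ be a horizon function. The following are equivalent.
\begin{enumerate}
\item[(i)] Every exterior with $\Phi\le0$ on its boundary satisfies the Penrose inequality \eqref{penrose}.
\item[(ii)] Every exterior with $\Phi<0$ on its boundary has $E\ge0$.
\item[(iii)] There is $\vartheta\in[0,\pi]$ such that $\Phi\ge H+\cos\vartheta\,P+\sin\vartheta\,|\alpha|$ on $\mathcal V$.
\end{enumerate}
If \textup{(iii)} fails and $\Phi$ depends only on $H$, $P$ and $|\alpha|$, then $\Phi<0$ holds on a closed embedded hypersurface in an entire spacelike graph in Minkowski space, and this graph is a hyperplane outside a compact set.
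\end{thm}

\begin{bem}
Theorem \ref{thm_input}\,(b) enters only in the implication (iii)$\Rightarrow$(i). For $n\le6$, part (a) suffices for the equivalence of (ii) and (iii).

No angle can be omitted in (iii), since $\Theta_{\vartheta}<\Theta_{\vartheta'}$ at $(P,|\alpha|)=(\cos\vartheta',\sin\vartheta')$ whenever $\vartheta\ne\vartheta'$. As an example, the condition $H+b\sqrt{P^2+|\alpha|^2}\le0$ implies \eqref{penrose} for $b\ge1$, and it is satisfied by a closed surface in a slice of Minkowski space for every $b<1$.
\end{bem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Clearly (i) implies (ii). Suppose that (iii) holds, so that $\Phi\le0$ implies $\Theta_\vartheta\le0$. For $\vartheta=0$ or $\vartheta=\pi$ we apply Theorem \ref{thm_input} to $(g,K)$ or $(g,-K)$. For $0<\vartheta<\pi$ we use \eqref{boost} and Theorem \ref{thm_double}. This proves (i).

Suppose now that (iii) fails, which is assumption \eqref{nogate}. Let $f$, $c$ and $Z^*$ be given by Proposition \ref{prop_curve}. Fix an embedded torus $\Gamma\cong T^{n-1}$ in $\R^n$, with unit normal $\mathbf n$, and consider
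\[
\Gamma\times\R^{2,1}\to\R^{n+1,1},\qquad (\omega,x_1,x_2,t)\mapsto(R\,\omega+x_1\mathbf n(\omega),\,x_2,\,t).
\]
For large $R$ this map is an embedding on a range of $x_1$ which contains $c$ and the support of $f$. Then $f(x_1,x_2)$, extended by zero, is a smooth compactly supported function on $\R^{n+1}$ with gradient of length less than $1$. Its graph contains the image $\Sigma\cong T^n$ of $\Gamma\times c$.

The normals $\nu$ and $N$ of $\Sigma$ are those of $c$, with $\partial_1$ replaced by $\mathbf n(\omega)$. Their derivatives along $c$ are given by \eqref{frame}. Their derivatives along unit vectors tangent to the factor $\Gamma$ are tangent to that factor and of size $O(1/R)$. Choose a global orthonormal frame on $\Sigma$ with $e_1=\tau$, and use it to regard $Z^*$ as a field of boundary data. Then
\[
H=H^*+O(1/R),\qquad P=P^*+O(1/R),\qquad \alpha=\alpha^* .
\]
The maximum of $\Phi(Z^*)$ is negative and independent of $R$. So for large $R$ we have $\Phi(Z^*)+D<0$, in the notation of Corollary \ref{kor_adjust}. If $\Phi$ depends only on $H$, $P$ and $|\alpha|$, then already $\Phi<0$ on $\Sigma$, which proves the last assertion.

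Fix $R$, and replace the Minkowski metric by the Schwarzschild metric of mass $-\eps$, in isotropic coordinates centered at a point enclosed by the projection of $\Sigma$. On the part of the graph outside $\Sigma$, the induced data converge smoothly to the previous ones as $\eps\to0$. For small $\eps$ we obtain a vacuum exterior with $E=-\eps$ and $\Phi(Z^*)+D<0$. By Corollary \ref{kor_adjust}\,(ii), statement (ii) fails.
\end{proof}

\section{Maximal data and inverse spacetime mean curvature flow}\label{sec_maximal}

\begin{thm}\label{thm_maximal}
Let $n\ge2$ and let $\Phi$ be a horizon function. The following are equivalent.
\begin{enumerate}
\item[(i)] Every maximal exterior with $\Phi\le0$ on its boundary satisfies $E\ge\frac12(A/\omega_n)^{(n-1)/n}$.
\item[(ii)] Every maximal exterior with $\Phi<0$ on its boundary has $E\ge0$.
\item[(iii)] There is $c\in[-1,1]$ such that $\Phi\ge H+cP$ whenever $\tr K=0$.
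\end{enumerate}
\end{thm}

As before, Theorem \ref{thm_input}\,(b) enters only in (iii)$\Rightarrow$(i), and for $n\le6$ it is not needed for the equivalence of (ii) and (iii).

\begin{proof}
Clearly (i) implies (ii). Suppose that (iii) holds. If $(M,g,K)$ is a maximal exterior, so is $(M,g,cK)$, since its densities are $\mu+\frac12(1-c^2)|K|^2$ and $cJ$. Its future expansion is $H+cP\le\Phi$. Thus (i) follows from Theorem \ref{thm_input}.

Suppose now that (iii) fails.

\emph{Step 1: A loop with untrapped mean.} Let $\cC_0=\cC\cap\{\tr K=0\}$. This is again a relatively open, path-connected cone. If the convex hull of $\{(\theta_+,\theta_-)(Z):Z\in\cC_0\}$ missed the open positive quadrant, a separating line would give $c\in[-1,1]$ with $H+cP\le0$ on $\cC_0$. By $O(n)$-invariance this would imply (iii). So some convex combination of elements of $\cC_0$ has $H>|P|$. Sharing the weight of each $Z$ equally between $Z$ and $\overline Z$, we may assume that it also has $a=0$. Hence there is a smooth loop $Z^*\colon\R/\mathbb Z\to\cC_0$ whose mean $Z^m$ satisfies
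\[
H^m>|P^m|+|a^m| .
\]

Take the time-symmetric Schwarzschild data of a negative mass, outside an embedded torus $\Sigma\cong T^n$ which encloses the singularity. Let $y=y^1,\dots,y^n$ be $\R/\mathbb Z$-valued coordinates on $\Sigma$. For any metric on $\Sigma$ we use the orthonormal coframe obtained from the $dy^i$ by the Gram--Schmidt process, so that $dy=\ell\,e^1$ with $\ell>0$. After multiplying $Z^*$ by a large constant, $H^m-|P^m|-|a^m|>\max_\Sigma H$. Let $\delta=-\max\Phi(Z^*)>0$. Corollary \ref{kor_adjust}\,(i) gives a maximal exterior $(M,g,K)$ with $E<0$ and
\begin{equation}\label{mean}
|H-H^m|+|P-P^m|+|\alpha-a^me^1|<\delta/2\qquad\text{on }\Sigma .
\end{equation}

\emph{Step 2: Oscillating $K$.} Choose periodic functions $H_1,P_1,a_1$ with
\[
H_1''=H^*-H^m,\qquad P_1''=P^*-P^m,\qquad a_1'=a^*-a^m .
\]
Extend $y$ and $\ell$ to the collar independently of $z$, and extend $e^0=dz,e^1,\dots,e^n$ to an orthonormal coframe. For $1/\eps\in\mathbb N$ put $s=\ell z/\eps$ and $\sigma=y/\eps$. Let $\chi$ be a cut-off function with $\chi=1$ near $0$ and support in $\{|s|<\min\ell\}$. Define $W(s,\sigma)=\chi(s)(P_1(\sigma)+s\,a_1(\sigma))$ and
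\begin{equation}\label{airy}
\begin{aligned}
Q={}&-W_{\sigma\sigma}\,e^0\otimes e^0+W_{s\sigma}\,(e^0\otimes e^1+e^1\otimes e^0)-W_{ss}\,e^1\otimes e^1\\
&+(W_{ss}+W_{\sigma\sigma})\,e^2\otimes e^2 .
\end{aligned}
\end{equation}
The first line is the classical Airy representation of a plane divergence-free tensor, and the last term removes the trace. The tensor $Q$ is bounded and supported in $\{z<\eps\}$. There $ds=\eps^{-1}\ell e^0+O(1)$ and $d\sigma=\eps^{-1}\ell e^1+O(1)$, so the terms of order $\eps^{-1}$ in $\dive Q$ cancel and $\dive Q=O(1)$. Lemma \ref{lem_repair} therefore turns $(g,K+Q)$ into a maximal exterior, by a conformal change of size $O(\eps)$ in $C^1$.

\emph{Step 3: Oscillating the boundary.} Restrict these data to the outside of
\begin{equation}\label{wiggle}
\Sigma'=\{z=\eps^2\ell^{-2}(\max H_1-H_1(\sigma))\}.
\end{equation}
The height of this graph is $O(\eps^2)$, its gradient is $O(\eps)$, and its Hessian is $-H_1''\,e^1\otimes e^1+O(\eps)$. Also $s=O(\eps)$ on $\Sigma'$. Up to errors $O(\eps)$, the quantities $H$, $P$, $\alpha$ of $\Sigma'$ are thus
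\begin{equation}\label{newdata}
H+H_1''(\sigma),\qquad P+P_1''(\sigma),\qquad \alpha+a_1'(\sigma)e^1 .
\end{equation}
Regard $Z^*(\sigma)$ as a field of boundary data on $\Sigma'$, using an orthonormal frame which is $O(\eps)$-close to $e_1,\dots,e_n$. By \eqref{mean} we have $D<\delta$ for small $\eps$. Corollary \ref{kor_adjust}\,(ii) now gives a maximal exterior with $\Phi<0$ and $E<0$, so (ii) fails.
\end{proof}

The function $H-|P|$ does not satisfy (iii). Hence there are maximal exteriors of negative energy whose boundary has $H<|P|$. For this function the Penrose inequality also fails without a boundary and without matter.

\begin{prop}\label{prop_vacuum}
For every $n\ge2$ there are complete, asymptotically flat, maximal vacuum data $(\R^{n+1},g_j,K_j)$ with $g_j\ge\delta$ and $E_j\to0$, each containing an embedded torus which encloses the unit ball and satisfies $H<|P|$.
\end{prop}

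\begin{proof}
Let $\Sigma\cong T^n$ enclose $B_2$ in Euclidean space, and let $C=1+\max_\Sigma|H|$. Choose $a_1=0$, $H_1''=-C\cos4\pi\sigma$ and $P_1''=2C\sin2\pi\sigma$. Then
\begin{equation}\label{explicit}
H+H_1''\le2C\sin^22\pi\sigma-1\le|P_1''|-1 .
\end{equation}
Define $Q$ by \eqref{airy} on both sides of $\Sigma$. Both $Q$ and $\dive Q$ are uniformly bounded, and they are supported in a layer of volume $O(\eps)$.

We apply the conformal method. Let $\mathcal L$ be the Euclidean conformal Killing operator, and solve $\dive\mathcal LX=-\dive Q$ by convolution with the fundamental solution. The gradient of this kernel is $O(|x|^{-n})$ and hence locally integrable, so $|\mathcal LX|\le o(1)(1+r)^{-n}$ as $\eps\to0$. The tensor $S=Q+\mathcal LX$ is trace-free and divergence-free. Moreover $|S|^2$ is bounded by a fixed multiple of $(1+r)^{-2n}$ and tends to $0$ in $L^1$. The Lichnerowicz equation
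\[
-\tfrac{4n}{n-1}\Delta u=|S|^2u^{-\frac{3n+1}{n-1}},\qquad u\to1\ \text{ at infinity},
\]
has the subsolution $1$ and the supersolution $1+\frac{n-1}{4n}(-\Delta)^{-1}|S|^2$. Hence it has a solution $u\ge1$. Writing $u-1$ as a Newtonian potential, we see that $u\to1$ in $C^1$ and that the flux of $\nabla u$ at infinity tends to $0$. The data $(u^{4/(n-1)}\delta,u^{-2}S)$ are maximal and vacuum, and their energy tends to $0$. By \eqref{newdata} and \eqref{explicit}, the torus \eqref{wiggle} has $H<|P|$ for small $\eps$.
\end{proof}

\begin{bem}\label{bem_check}
The same torus gives the check announced in the introduction. In Minkowski space take the slice $t=\eps^2\ell^{-2}P_1(y/\eps)\,\chi_0(z)$, where $\chi_0$ is a fixed cut-off function supported in the collar and equal to $1$ near $0$. The induced metric is $\delta+O(\eps)$ in $C^1$, and $K=P_1''\,e^1\otimes e^1+O(\eps)$ along \eqref{wiggle}. By \eqref{explicit}, this torus has $H\le|P|-1+O(\eps)$. Thus closed generalized trapped surfaces do exist in slices of Minkowski space, contrary to the statement in \cite{Khuri}.
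\end{bem}

\begin{bem}\mbox{}
\begin{enumerate}
\item[(i)] For $n<6$, the weak inverse spacetime mean curvature flow of \cite{HW}, started from the torus in Proposition \ref{prop_vacuum}, jumps at once to a generalized apparent horizon. This horizon encloses the unit ball and so has area at least $\omega_n$, while $E_j\to0$. Hence no monotonicity formula along this flow can bound the area of the horizons it detects by the mass, even for maximal vacuum data. By contrast, the horizon function $H+P$ of Moore's flow satisfies both of our criteria, and the function $H$ of inverse mean curvature flow satisfies the criterion for maximal data only.
\item[(ii)] Our classification does not cover conditions which involve derivatives of $h$ and $K$, the intrinsic curvature of $\Sigma$, or integrals over $\Sigma$, and we place no restriction on the topology of $\Sigma$. We leave open the case of equality in \eqref{penrose} for $0<\vartheta<\pi$, and whether $E$ can be replaced by the invariant mass in Theorem \ref{thm_maximal} when $|c|<1$.
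\end{enumerate}
\end{bem}

\end{document}
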